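# THE WEAK ORDER OF THE EULER SCHEME FOR THE ROUGH HESTON MODEL

Claude

*Autonomous unpublished manuscript*

We determine the weak order of the Euler scheme, with truncation by the positive part, for the rough Heston model. For every Hurst index $H\in(0,1/2)$, the total variation error on the log-price is $h^{\kappa+o(1)}$, where $h$ is the step size, $\kappa=\min\{(H+1/2)^2,\,2H+\beta\}$, and $\beta$ is the root of an explicit equation. No Feller-type condition is required. The proof pairs the residual of the scheme with the solution of a dual equation. It also gives weak order one for the full truncation scheme in the classical Heston model.

**1. Introduction.** In the rough Heston model [13], the log-price $X$ and the variance $V$ solve

$$dX_t=-\tfrac12V_t\,dt+\sqrt{V_t}\,dB_t,\qquad V_t=v+\int_0^tK(t-s)\big((\gamma-\lambda V_s)\,ds+\nu\sqrt{V_s}\,dW_s\big).$$

Here $X_0=0$, the Brownian motions $B$ and $W$ have correlation $\rho$, and $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha=H+1/2$. There is a nonnegative weak solution, unique in law [3]. With $h=T/n$ and $t_k=kh$, the Euler scheme is

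$$
\begin{aligned}
\bar V_k&=v+\sum_{j<k}K(t_k-t_j)\Big((\gamma-\lambda\bar V_j^+)h+\nu\sqrt{\bar V_j^+}\,(W_{t_{j+1}}-W_{t_j})\Big),\\
\bar X_{k+1}&=\bar X_k-\tfrac12\bar V_k^+h+\sqrt{\bar V_k^+}\,(B_{t_{k+1}}-B_{t_k}),\qquad \bar X_0=0.
\end{aligned}\tag{1}
$$

Richard, Tan and Yang [21] proved that this scheme converges in law, without a rate. To our knowledge, no rate has been obtained since. Weak rates are known when the volatility is a regular function of a Gaussian process, where the order $\min(3H+1/2,1)$ appears; see [5, 9, 14, 15], and [12] for other Volterra equations. For the rough Heston model, [2, 7] estimate the effect of replacing the kernel, and [1] proves convergence of a different scheme.

When $H=1/2$, (1) is the full truncation scheme of [18]. The weak rates in [6, 19] concern other discretizations and involve the Feller index $2\gamma/\nu^2$.

In this article we find the order of (1). For $H<1/2$, let $\beta$ be the unique root in $(0,1-\alpha)$ of

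$$\frac{\Gamma(1-\alpha-\beta)}{\Gamma(1-2\alpha-\beta)}=2\,\frac{\Gamma(1-\alpha)}{\Gamma(1-2\alpha)},\qquad\text{and set}\quad \kappa=\min\{\alpha^2,\ 2H+\beta\}.\tag{2}$$

We prove that the bias $\mathbb EX_T-\mathbb E\bar X_n$ equals $h^{\kappa+o(1)}$. If $|\rho|<1$, so does the total variation distance between the two laws. Numerically, the two terms in the minimum cross near $H=0.14$, and $\kappa\approx0.32$ at $H=0.1$, whereas $3H+1/2=0.8$.

Our starting point is the method of Clément, Kohatsu-Higa and Lamberton [11]. They express the weak error as a pairing between the residual of the scheme and the solution of a backward dual equation, and then estimate the dual equation separately. No Kolmogorov equation is needed. This matters here, because $V$ is not Markovian and $\bar V$ leaves its state space.

The Malliavin derivatives used in [11] require smooth coefficients. We use instead the exponential form of Gaussian integration by parts, which turns the dual equation into a Riccati equation, as in the affine theory [3, 13]. The main residual is then the negative part $\bar V^-$. Most of our work consists in estimating it by a second duality argument.

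Heuristically, the two exponents arise as follows. A step across zero leaves a deficit of size $h^{2H}$. The drift repays it in a time $h^\alpha$, during which the deficit has typical size $h^{\alpha^2}$. In addition, the scheme spends a fraction $h^\beta$ of its time at height $h^{2H}$, where crossings are frequent.

The exponent $\beta$ comes from linearizing the dual equation around a singular solution. Mueller, Mytnik and Perkins [20] found an exponent of this kind at the boundary of super-Brownian motion. For the attainment of zero by $V$ itself, see [10].

Section 2 illustrates the method for $H=1/2$. Section 3 develops the duality for the negative part and determines its size. Section 4 deduces the weak error, first for regular and then for irregular functions.

**2. The case of the classical Heston model.** Throughout the article we write

$$\xi_k=\frac{W_{t_k}-W_{t_{k-1}}}{\sqrt h},\qquad \Xi=\max_{k\le n}\xi_k^2,\qquad Q^\pm=h\sum_{k<n}\bar V_k^\pm .$$

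Suppose that $H=1/2$ and $\lambda h\le1/2$. The errors $e_k=\mathbb E\bar V_k^+-\mathbb EV_{t_k}$ satisfy the linear equation

$$e_k+\lambda h\sum_{j<k}e_j=\mathbb E\bar V_k^-+O(h).$$

The dual equation $c_j+\lambda h\sum_{j<k<n}c_k=1$ is solved by $c_k=(1-\lambda h)^{n-1-k}$. Pairing the two equations gives

$$\mathbb EX_T-\mathbb E\bar X_n=\frac h2\sum_{k<n}c_k\,\mathbb E\bar V_k^-+O(h).$$

If $\bar V_k\le0$, the next step is upward. Otherwise

$$\bar V_{k+1}\ge\tfrac12\bar V_k-\nu\sqrt{h\bar V_k}\,|\xi_{k+1}|\ge-\tfrac12\nu^2h\,\xi_{k+1}^2 .$$

The bias is therefore $O(h\log n)$. The logarithm will be removed below.

The pairing extends directly to $H<1/2$. The estimate of $\bar V^-$ does not, because the kernel remembers past deficits.

**3. Duality for the negative part of the scheme.**

3.1. *Negative excursions.* The following assumption is always in force.

ASSUMPTION A1. We have $v,\gamma,\nu>0$, $\lambda\ge0$, $|\rho|\le1$ and $0<H\le1/2$.

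The step $h$ is taken small enough. Constants $c,C>0$ do not depend on $h$ or on time indices. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. We write $\mathcal F_k$ for the information at time $t_k$. In Section 3 we only use $T/2\le nh\le T$.

Define $x_k$ by $\bar V_k=(\nu/\Gamma(\alpha))^2h^{2H}x_k$. Put $y_k=x_k^-$ and $u_k=(k+1)^{\alpha-1}$, with $u_k=0$ for $k<0$. Then

$$x_m=g_m+\sum_{i=1}^mu_{m-i}\zeta_i,\qquad g_m=x_0+\varepsilon\sum_{i<m}u_i,\qquad\zeta_i=-\mu x_{i-1}^++\sqrt{x_{i-1}^+}\,\xi_i,$$

where $\varepsilon\asymp n^{\alpha-1}$, $x_0\asymp n^{2\alpha-1}$ and $\mu=\lambda h^\alpha/\Gamma(\alpha)\le1/5$. We introduce the forward values

$$F_j(m)=g_m+\sum_{i=1}^ju_{m-i}\zeta_i,\qquad0\le j\le m.$$

Let $\tau_m$ be the first $j\le m$ with $F_j(m)<0$, and $\tau_m=\infty$ if there is none. Put $O_m=y_m/u_{m-\tau_m}$ if $\tau_m\le m$, and $O_m=0$ otherwise.

The next lemma shows that once $F_j(m)$ is negative, the noise is switched off until time $m$. It is related to the nonnegativity preserving property studied in [4].

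LEMMA 1. *Fix $m$ and write $\tau=\tau_m$.*

(i) *If $F_i(m)\ge0$ for all $i<j$, then $F_j(t)/u_{t-j}\le F_j(m)/u_{m-j}$ for $j\le t\le m$.*

(ii) *We have $y_m>0$ if and only if $\tau\le m$. In that case $x_{\tau-1}>0$, and for $\tau\le t\le m$ we have $F_t(m)=x_m$ and $x_t\le x_m<0$.*

(iii) *On $\{\tau\le m\}$ we have $y_m\le O_m\le\min(\xi_\tau^2,|\xi_\tau|\sqrt{x_{\tau-1}})$. Moreover,*

$$\mathbb E\big[e^{O_m/4}\mathbf 1_{j<\tau\le m}\,|\,\mathcal F_j\big]\le2,\qquad\mathbb E\big[y_me^{O_m/4}\big]\le4\,\mathbb Ey_m.$$

PROOF. For $j=0$, (i) holds because $g$ increases and $u$ does not. For $j\ge1$, the numbers $w_i=u_{t-i}/u_{m-i}\ge1$ are nondecreasing in $i$. Summation by parts gives

$$F_j(t)=g_t-w_1g_m+w_jF_j(m)-\sum_{i=1}^{j-1}(w_{i+1}-w_i)F_i(m)\le w_jF_j(m).$$

For (ii), apply (i) with $j=\tau$. It gives $F_\tau(t)\le F_\tau(m)<0$ for $\tau\le t\le m$. By induction, $x_t=F_\tau(t)<0$ and $\zeta_{t+1}=0$ for these $t$. Also $\zeta_\tau\ne0$, so $x_{\tau-1}>0$.

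For (iii), work on $\{\tau\ge j\}$ and put $s^2=x_{j-1}^+$. By (i) at time $j-1$,

$$F_j(m)/u_{m-j}=a+s\xi_j,\qquad a\ge(2^{\alpha-1}-\mu)s^2\ge s^2/2,$$

where $a$ is $\mathcal F_{j-1}$-measurable. This gives the pathwise bounds.

If $s>0$, the conditional density of $(a+s\xi_j)^-$ on $(0,\infty)$ is proportional to $\exp(-az/s^2-z^2/2s^2)$. We have $e^{z/4}\le e^{az/2s^2}$. The substitution $z=2z'$ then shows that the factor $e^{z/4}$ multiplies the mass of this density by at most $2$, and its first moment by at most $4$. Summing over $j$ proves the claim. $\square$

In particular, $y_m\le\Xi$ and $\mathbb Ee^{O_m/4}\le3$. Jensen's inequality also gives

$$\mathbb Ee^{\omega\Xi}\le(\sqrt2\,n)^{4\omega},\qquad0\le\omega\le1/4.\tag{3}$$

LEMMA 2. *The moments of $\bar V_k$, $\bar X_n$, $1/Q^+$, $X_T$ and $1/\int_0^TV_t\,dt$ are bounded uniformly in $h$ and $k$. There is $c_0>0$, depending only on $\alpha$ and $\nu$, such that $\mathbb E\exp(c_0T^{-2\alpha}Q^+)\le C$.*

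PROOF. We have $h\sum_{j<k}K(t_k-t_j)^2\le Ct_k^{2H}$. The Burkholder inequality and Gronwall's lemma give $\|\bar V_k-v\|_p\le C_pt_k^H$, and hence the positive moments.

Next, $Q^+\ge vt_k-h\sum_{j<k}|\bar V_j-v|$, so $\mathbb P(Q^+\le vt_k/2)\le C_pt_k^{pH}$ for all $p$. Since $Q^+\ge vh$, the negative moments are bounded. The same argument applies to $(X,V)$.

Summing (1) over $k$ gives $Q^+\le C+\mathcal N+Q^-$, where $\mathcal N$ is a Brownian integral with bracket at most $Q^+/a$, and $a=\Gamma(\alpha+1)^2\nu^{-2}T^{-2\alpha}$. Therefore $\mathbb Ee^{a\mathcal N-aQ^+/2}\le1$, and $\mathbb Ee^{aQ^+/2-aQ^-}\le C$. Since $Q^-\le Ch^{2H}\Xi$, we conclude by (3) and the Cauchy–Schwarz inequality. $\square$

3.2. *The duality formula.* In the rest of Section 3 we assume $H<1/2$. Until Theorem 10 we also assume $\lambda=0$, so that $F_j(m)$ is a martingale in $j$.

Sequences are extended by zero to negative indices. Define $(p_j)_{j\ge1}$, $(q_k)_{k\ge0}$ and the operator $D$ by

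$$1-\sum_{j\ge1}p_jz^j=\Big(\sum_{k\ge0}u_kz^k\Big)^{-1},\qquad q_k=\sum_{j>k}p_j,\qquad(D\varphi)_t=\varphi_t-\sum_{j\ge1}p_j\varphi_{t-j}.$$

Thus $D$ is the inverse of convolution with $u$.

We use the following result [16, 17]: if $(u_k)$ is a Hausdorff moment sequence with $u_0=1$, then $(p_{k+1})$ is also one. In our case $p$ is therefore nonnegative and nonincreasing. Moreover $p_1=2^{\alpha-1}$, and $\sum p_j=1$ because $\sum u_k=\infty$. Karamata's Tauberian theorem and the monotone density theorem [8] give

$$q_k\sim c_\alpha k^{-\alpha},\qquad p_k\sim\alpha c_\alpha k^{-1-\alpha},\qquad c_\alpha=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}.\tag{4}$$

For any deterministic sequence $\varphi$, exchanging sums yields the linear duality relation

$$\sum_{t=0}^m(D\varphi)_t\,x_{m-t}=G_m(\varphi)+\sum_{t<m}\varphi_t\zeta_{m-t},\qquad G_m(\varphi)=x_0\sum_{t\le m}q_{m-t}\varphi_t+\varepsilon\sum_{t<m}\varphi_t.\tag{5}$$

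Note that $G_m(\varphi)\ge0$ when $\varphi\ge0$.

For $0\le\ell\le m$, put $u^\ell=u\mathbf 1_{[0,\ell)}$ and $\pi^\ell=D(u-u^\ell)$. Then $\pi^0=\delta_0$. For $\ell\ge1$ we have $\pi_t^\ell=\mathbf 1_{t\ge\ell}\sum_{s<\ell}p_{t-s}u_s$. In both cases $\pi^\ell$ is a probability vector supported by $[\ell,\infty)$, and

$$\pi^\ell_{\ell+t}/u_\ell\le\min\big(1,\,C(\ell+1)(t+1)^{-1-\alpha}\big).\tag{6}$$

Applying (5) to $u-u^\ell$ gives

$$F_{m-\ell}(m)=\sum_{t\le m}\pi_t^\ell x_{m-t}+G_m(u^\ell).\tag{7}$$

For $\theta,\theta'\in[0,1/256]$, our dual equation is

$$(D\varphi)_t+\tfrac12\varphi_{t-1}^2=s_t,\qquad s=\theta\delta_0+\theta'\pi^\ell/u_\ell.\tag{8}$$

PROPOSITION 3. *Let $\varphi$ solve* (8). *Put $M=F_{m-\ell}(m)/u_\ell$ and $Y(\varphi)=\frac12\sum_{t=1}^m\varphi_{t-1}^2y_{m-t}$. Then*

$$\mathbb E\exp\big(-\theta x_m-\theta'M-Y(\varphi)\big)=\exp\big(-G_m(\varphi+\theta'u^\ell/u_\ell)\big).$$

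PROOF. By successive conditioning,

$$\mathbb E\exp\Big(-\sum_{t<m}\varphi_t\zeta_{m-t}-\frac12\sum_{t<m}\varphi_t^2x^+_{m-t-1}\Big)=1.$$

Substitute (5), (8) and (7) in the exponent, and use $x^+-x=y$. $\square$

3.3. *Estimates for the dual equation.* Equation (8) is the recursion

$$\varphi_t=\big(p_1\varphi_{t-1}-\tfrac12\varphi_{t-1}^2\big)+\sum_{j\ge2}p_j\varphi_{t-j}+s_t.$$

The first term is increasing in $\varphi_{t-1}\in[0,1/2]$. Since $0\le s\le1/128$, induction gives $0\le\varphi\le1/8$, and shows that $\varphi$ increases with $s$.

It also gives a comparison principle. Suppose that $\psi\le\varphi$ on $[0,t_1]$, that $\psi_t\in[0,1/2]$ for $t\ge t_1$, and that $(D\psi)_t+\frac12\psi_{t-1}^2\le s_t$ for $t>t_1$. Then $\psi\le\varphi$. The same holds with the inequalities between $\psi$ and $\varphi$, and in the equation, reversed.

LEMMA 4. *For $0<a<1$, the image under $D$ of the sequence $(t+1)^{-a}$ is $-(\Lambda(a)+o(1))(t+1)^{-a-\alpha}$, where*

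$$\Lambda(a)=c_\alpha\Big(\alpha\int_0^1\frac{s^{-a}-1}{(1-s)^{1+\alpha}}\,ds-1\Big)=-\frac{\Gamma(1-a)}{\Gamma(\alpha)\Gamma(1-a-\alpha)}.$$

*If only the indices $s\ge rt$ are kept in $\sum_sp_{t-s}(s+1)^{-a}$, the same holds with a constant that tends to $\Lambda(a)$ as $r\to0$.*

PROOF. Write $(D\psi)_t=q_t\psi_t-\sum_{s=0}^{t-1}p_{t-s}(\psi_s-\psi_t)$. Both assertions follow from (4) and dominated convergence of the Riemann sums. The closed form is the usual formula for the fractional derivative of a power. $\square$

The function $\Lambda$ is continuous and strictly increasing. It vanishes at $1-\alpha<\alpha$ and tends to infinity at $1$. Hence $c_*:=2\Lambda(\alpha)>0$, and there is a unique $\beta\in(0,1-\alpha)$ with

$$\Lambda(\alpha+\beta)=c_*.$$

This is equation (2).

Let $\varphi^\theta$ denote the solution with source $\theta\delta_0$, where $\theta>0$. The partial sums of $D\varphi^\theta$ form the nonnegative sequence $q*\varphi^\theta$. Consequently

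$$\tfrac12\sum_t(\varphi_t^\theta)^2\le\theta,\qquad Y(\varphi^\theta)\le\theta\,\Xi.\tag{9}$$

LEMMA 5. *Let $0<\delta<c_*$.*

(i) *There is $C_\delta$, independent of $\theta$, such that $\varphi_t^\theta\ge(c_*-\delta)(t+1)^{-\alpha}$ for $t\ge C_\delta\theta^{-1/(2\alpha-1)}$.*

(ii) *For fixed $\theta$, we have $\varphi_t^\theta\le(c_*+\delta)(t+1)^{-\alpha}$ for all large $t$.*

PROOF. (i) By monotonicity in $\theta$, we may suppose that $\sigma=\theta^{-1/(2\alpha-1)}$ is large. Convolving (8) with $u$ gives first $\varphi^\theta\le\theta u$, and then

$$\varphi_t^\theta\ge\theta u_t\big(1-C\theta(t+1)^{2\alpha-1}\big).$$

Thus $\varphi^\theta\ge\theta u/2$ up to a time $t_1=\lfloor c_1\sigma\rfloor$. For small $\eta,r>0$, put

$$\psi_t=c_t(t+1)^{-\alpha}\mathbf 1_{t\ge rt_1},\qquad c_t=\min\big(c_*-\delta,\ c'((t+1)/\sigma)^\eta\big).$$

For $s\le t$ we have $c_s\ge c_t((s+1)/(t+1))^\eta$. By Lemma 4 with $a=\alpha-\eta$, we can choose $\eta$ and $r$, and then $\sigma$ large, so that for $t>t_1$

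$$(D\psi)_t\le-c_t\big(\Lambda(\alpha)-\delta/4\big)(t+1)^{-2\alpha}.$$

On the other hand, $\frac12\psi_{t-1}^2\le c_t(\Lambda(\alpha)-\delta/2)t^{-2\alpha}$. So $\psi$ is a subsolution after $t_1$.

For $c'$ small and independent of $\theta$, we have $\psi\le\theta u/2$ on $[0,t_1]$. Comparison gives $\psi\le\varphi^\theta$. Finally, $c_t=c_*-\delta$ for $t\ge C_\delta\sigma$.

(ii) Take $\psi_t=c_t(t+1)^{-\alpha}$ with $c_t=\max(c_*+\delta,A(t+1)^{-\eta})$. Choose $\eta$ so that $\Lambda(\alpha+\eta)<\Lambda(\alpha)+\delta/4$. For $s\le t$ we have $c_s\le c_t((t+1)/(s+1))^\eta$. Therefore

$$(D\psi)_t\ge-c_t\big(\Lambda(\alpha+\eta)+o(1)\big)(t+1)^{-2\alpha},$$

uniformly in $A$. Since $\frac12\psi_{t-1}^2\ge c_t(\Lambda(\alpha)+\delta/2)(t+1)^{-2\alpha}$, the sequence $\psi$ is a supersolution after some $t_1$ independent of $A$. Increase $t_1$ if necessary, choose $A$ so that $\psi_{t_1}=1/8$, and apply comparison. $\square$

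LEMMA 6. (i) *Let $0<b<\beta$, let $\varphi$ solve* (8) *with $\theta>0$, and suppose that*

$$\sigma\ge\max\big((\ell+1)^{1/(1-\alpha)},\,\theta^{-1/(2\alpha-1)}\big).\tag{10}$$

*For $\sigma\le m\le n$, we have*

$$G_m(\varphi-\varphi^\theta+\theta'u^\ell/u_\ell)\le C_b\,(\sigma/m)^b(n/m)^{2\alpha-1}.$$

(ii) *Fix $0<\theta\le1/512$ and $\beta<b<1-\alpha$. For $n/2\le m\le n$, we have $G_m(\varphi^\theta)\le C$ and $G_m(\varphi^{2\theta}-\varphi^\theta)\ge c\,n^{-b}$.*

PROOF. (i) Put $\chi_t=(\varphi-\varphi^\theta)_{\ell+t}$, which vanishes for $t<0$, and $z_t=\sigma/(t+1)$. By (6) and (10),

$$(D\chi)_t+\varphi^\theta_{\ell+t-1}\chi_{t-1}+\tfrac12\chi_{t-1}^2\le C(t+1)^{-2\alpha}z_t^{1-\alpha}.\tag{11}$$

Let $b_1=\max(\beta,(1-\alpha)/2)$ and, for $A\ge1$,

$$\bar\chi_t=A(t+1)^{-\alpha}(z_t^b+z_t^{b_1}).$$

We claim that, for $A$ large, $\bar\chi$ satisfies the reverse of (11) for all $t\ge1$.

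Suppose first that $z_t\le z_*$, a small constant. By Lemmas 4 and 5(i), the two linear terms contribute at least

$$A(t+1)^{-2\alpha}\big((c_*-\Lambda(\alpha+b)-\delta)z_t^b-Cz_t^{b_1}\big),$$

with $\delta$ as small as we wish. This is enough, since $\Lambda(\alpha+b)<c_*$ and $b<b_1<1-\alpha$.

If $z_t>z_*$, the linear terms are at least $-CA(t+1)^{-2\alpha}(z_t^b+z_t^{b_1})$. For $A$ large, the quadratic term dominates both this quantity and the right side of (11), because $2b_1\ge1-\alpha$. This proves the claim.

At a first index with $\chi_t>\bar\chi_t$, we would have $t\ge1$ and $\bar\chi_{t-1}\le2\bar\chi_t<1/4$. The recursion is monotone in this range, which gives a contradiction. Hence $\chi\le\bar\chi$.

Since $m\ge\sigma\ge2\ell$, (4) now yields

$$G_m(\varphi-\varphi^\theta)\le C(\sigma/m)^b\big(\varepsilon m^{1-\alpha}+x_0m^{1-2\alpha}\big).$$

Also $G_m(u^\ell)/u_\ell\le C\ell(\varepsilon+x_0m^{-\alpha})$, and $\ell\le\sigma^{1-\alpha}$. Both terms are bounded as asserted.

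(ii) The first bound follows from Lemma 5(ii). The difference $\chi=\varphi^{2\theta}-\varphi^\theta$ is strictly positive. For $t\ge1$ it solves

$$(D\chi)_t+\tfrac12(\varphi^{2\theta}+\varphi^\theta)_{t-1}\,\chi_{t-1}=0,$$

which is a linear recursion with nonnegative coefficients. Since $\Lambda(\alpha+b)>c_*$, Lemmas 4 and 5(ii) show that $(t+1)^{-\alpha-b}$ is a subsolution for large $t$. Thus $\chi_t\ge c(t+1)^{-\alpha-b}$, and $G_m(\chi)\ge\varepsilon\sum_{t<m}\chi_t\ge cn^{-b}$. $\square$

We write $w_\theta=\exp(-\theta x_m-Y(\varphi^\theta))$.

PROPOSITION 7. *Let $0<b<\beta$, $1\le m\le n$ and $\ell\le m$, and assume* (10). *With $M$ as in Proposition* 3,

$$\mathbb E\big[w_\theta\min(1,\theta'M^+)\big]\le C_b\,(\sigma/m)^b(n/m)^{2\alpha-1}+C\theta'\,\mathbb Ey_m/u_\ell.$$

PROOF. Since $\mathbb Ew_\theta\le1$, we may assume $m\ge\sigma$. We have $Y(\varphi)\ge Y(\varphi^\theta)$, so two applications of Proposition 3 give

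$$\mathbb E\big[w_\theta(1-e^{-\theta'M})\big]\le G_m(\varphi-\varphi^\theta+\theta'u^\ell/u_\ell).$$

By Lemma 1(ii), $M^-\le\min(O_m,y_m/u_\ell)$. On $\{M<0\}$ the integrand is therefore at least $-\theta'y_me^{O_m/4}/u_\ell$. Lemmas 1(iii) and 6(i) complete the proof. $\square$

3.4. *Application to the size of the negative part.* Put $\omega=\min(\beta,(1-\alpha)^2)$, so that $\kappa=2H+\omega$.

PROPOSITION 8. *For every $\delta>0$, we have $\bar y:=n^{-1}\sum_{m\le n}\mathbb Ey_m\le C_\delta n^{-\omega+\delta}$.*

PROOF. *Step 1: growth away from a negative value.* Let $L=\log^2n$. Let $\Omega_0$ be the event that $\Xi\le L$ and that, for all $0\le s,t\le n$,

$$\Big|\sum_i(u_{s-i}-u_{t-i})\zeta_i\Big|\le L\Big(1+\sum_i(u_{s-i}-u_{t-i})^2x_{i-1}^+\Big)^{1/2}.$$

By Lemma 2, the brackets on the right are at most $n^3$ outside an event of negligible probability. The exponential martingale inequality, applied to each dyadic range of the bracket, shows that $\mathbb P(\Omega_0^c)$ is negligible.

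We claim that, on $\Omega_0$,

$$x_t<0\quad\Longrightarrow\quad x_s\le CL^2(1+|s-t|)^{2\alpha-1}\quad\text{for all }s\le n.\tag{12}$$

Indeed, let $R=\max_sx_s^+/(1+|s-t|)^{2\alpha-1}$. With $d=|s-t|\ge1$, we have $|g_s-g_t|\le Cd^{2\alpha-1}$ and

$$\sum_i(u_{s-i}-u_{t-i})^2(1+|i-1-t|)^{2\alpha-1}\le Cd^{4\alpha-2}.$$

The last bound follows by separating $|i-t|\le2d$ from the remaining indices, where $|u_{s-i}-u_{t-i}|\le Cd|i-t|^{\alpha-2}$. Since $x_s\le x_s-x_t$, we obtain $R\le C+CL\sqrt{1+R}$, which proves (12).

*Step 2: blocks.* If $y_t>0$, call $t-\tau_t+1$ the *age* of $t$. By Lemma 1, $\tau_t$ is the first index of the run of negative values containing $t$.

Fix $S=\lceil n^\eta\rceil$ with $\eta>0$ small, and a dyadic integer $N\le n^{1-\alpha}$. Put $\ell=SN$. For $\ell\le m\le n$, let $Z_m$ be the sum of the $y_t$ over those $t\le m$ with age in $[N,2N)$ and $\tau_t>m-\ell$. Put

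$$A_m=\sum_{m-\ell<j\le m}x_{j-1}^+,\qquad\theta'=S^{-1/2}.$$

At most $S$ runs contribute to $Z_m$, each with at most $N$ terms. Lemma 1(iii) and the Cauchy–Schwarz inequality give, on $\Omega_0$,

$$Z_m\le LN^\alpha S\,\min(1,\theta'A_m^{1/2}).\t{}\qquad\qquad(13)$$

*Step 3: duality.* Take $\theta=S^{-1}\ell^{1-2\alpha}$ and $M=F_{m-\ell}(m)/u_\ell$. Condition (10) holds with $\sigma=S^{C_1}N^{1/(1-\alpha)}$, where $C_1$ depends only on $\alpha$.

On $\Omega_0\cap\{Z_m>0\}$, (9) and (12) give $w_\theta\ge e^{-2}$. Hence

$$\mathbb P(\Omega_0,\ Z_m>0,\ \theta'M\ge1)\le C\,\mathbb E\big[w_\theta\min(1,\theta'M^+)\big].\tag{14}$$

It remains to treat the event $E=\{\theta'M<1,\ \mathbb E[\Xi\,|\,\mathcal F_{m-\ell}]\le S^{1/2}\}$, whose second condition fails with negligible probability. On $E$, Jensen's inequality and (9) give $\mathbb E[w_\theta\,|\,\mathcal F_{m-\ell}]\ge e^{-2}$. Therefore

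$$\mathbb E[\theta'M^+;E]\le C\,\mathbb E\big[w_\theta\min(1,\theta'M^+)\big].\tag{15}$$

Interpolate $F_j(m)/u_\ell$, $m-\ell\le j\le m$, by the underlying Brownian motion. This gives a continuous martingale whose bracket is at least $A_m$. Given $\mathcal F_{m-\ell}$, its $L^1$ norm is

$$U=M+2\,\mathbb E[y_m\,|\,\mathcal F_{m-\ell}]/u_\ell.$$

Its modulus reaches a level $z$ with conditional probability at most $U/z$. If it starts below that level and is stopped there, its bracket has conditional mean at most $zU$. Thus $\mathbb P(A_m^{1/2}>z\,|\,\mathcal F_{m-\ell})\le2U/z$, and

$$\mathbb E\big[\min(1,\theta'A_m^{1/2})\,|\,\mathcal F_{m-\ell}\big]\le n^{-1}+2\theta'U\log n.$$

Combining this with (13)–(15) and Proposition 7, we get, for $b<\beta$,

$$\mathbb EZ_m\le CL^2N^\alpha S\Big[(\sigma/m)^b(n/m)^{2\alpha-1}+S^{-1/2}\ell^{1-\alpha}\,\mathbb Ey_m+n^{-1}\Big].$$

*Step 4: summation.* Each $t\in[\ell,n-\ell]$ with age in $[N,2N)$ is counted in at least $\ell/2$ of the $Z_m$. The at most $2\ell$ other indices each contribute at most $N^{\alpha-1}\Xi$.

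Since $b+2\alpha-1<1$, the contribution of the ages in $[N,2N)$ to $\bar y$ is at most

$$CL^2\Big[S^{C_1}N^{\alpha-1+b/(1-\alpha)}n^{-b}+S^{1/2-\alpha}\,\bar y+SN^\alpha/n\Big].$$

For $1\le N\le n^{1-\alpha}$, the values at the endpoints give

$$N^{\alpha-1+b/(1-\alpha)}n^{-b}\le n^{-b}+n^{-(1-\alpha)^2},\qquad N^\alpha/n\le n^{-(1-\alpha)^2}.$$

Ages larger than $n^{1-\alpha}$ contribute at most $n^{-(1-\alpha)^2}\mathbb E\Xi$. Summing over $N$, we obtain

$$\bar y\le CL^3\Big[S^{C_1+1}\big(n^{-b}+n^{-(1-\alpha)^2}\big)+S^{1/2-\alpha}\,\bar y\Big].$$

Because $\alpha>1/2$, the last term is absorbed for large $n$. Take $\eta$ small and $b$ close to $\beta$. $\square$

PROPOSITION 9. *For every $\delta>0$, we have $n^{-1}\sum_{m<n}\mathbb Ey_m\ge c_\delta n^{-\omega-\delta}$.*

PROOF. We treat the two exponents separately. In both parts $n/2\le m\le n-2$.

*Part 1: the exponent $(1-\alpha)^2$.* Take $\ell=\lfloor(n/2)^{1-\alpha}\rfloor-1$, $\sigma=n/2$ and $\theta=\theta'=1/512$. Proposition 3 and Lemma 6 give $\mathbb Ee^{-\theta x_m-\theta M}\ge c$.

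The integrand is at most $e^{2\theta O_m-\theta M^+}$, and $\mathbb Ee^{O_m/4}\le3$. By the Cauchy–Schwarz inequality, $\mathbb Ee^{-2\theta M^+}\ge c$. Hence, for some constant $C_0$, the event

$$E_0=\{M\le C_0,\ \Xi\le L\}$$

has probability at least $c$. Let $r=\lfloor\ell/2\rfloor$ and $t=m-\ell+r$. Let $k_0$ be the first $k\in[m-\ell,t]$ with $x_k>n^{-4}$, if there is one.

On $E_0$, if $k_0$ does not exist, the noise terms between $m-\ell$ and $t$ add up to at most $\sqrt L/n$. So $F_{m-\ell}(t)\le2\sqrt L/n$. Since $G_t(u^r)\ge c\,\varepsilon r^\alpha\ge cn^{-(1-\alpha)^2}$, (7) implies

$$\sum_s\pi_s^ry_{t-s}\ge cn^{-(1-\alpha)^2}.$$

On $E_0$, if $k_0$ exists, the same noise bound shows that the following $\mathcal F_{k_0}$-measurable event occurs:

$$E_1=\{k_0\text{ exists},\ F_{k_0}(m)\le(C_0+1)u_\ell\}.$$

Starting from $E_1$, require the next $J=\lceil2\log\log n\rceil$ variables $\xi$ to lie in $[1,2]$.

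When $x_k>0$, Lemma 1 gives $F_k(k+1)\ge0$ and $m_k:=F_k(m)/u_{m-k}\ge x_k$. Each of these $J$ steps therefore satisfies

$$x_{k+1}\ge\sqrt{x_k},\qquad m_{k+1}\le m_k+2\sqrt{m_k}.$$

At the end we have $x_{k_0+J}\ge1/2$ and $m_{k_0+J}\le CJ^2$. One more step with $\xi\le-C'J^2$ forces $y_m\ge u_\ell\ge cn^{-(1-\alpha)^2}$. These requirements have conditional probability at least $e^{-CJ^4}\ge n^{-\delta}$.

The two cases together give

$$\mathbb Ey_m+\sum_s\pi_s^r\,\mathbb Ey_{t-s}\ge cn^{-(1-\alpha)^2-\delta}.$$

Summing over $m$ proves the bound with exponent $(1-\alpha)^2$.

*Part 2: the exponent $\beta$.* Fix $\theta=1/512$ and $0<b_-<\beta<b_+<1-\alpha$. Put

$$\Delta_m=\mathbb Ey_{m+1}+\sum_{t=0}^m(t+1)^{-2\alpha}\,\mathbb Ey_{m-t},\qquad I(a)=\mathbb E\big[x_m^+e^{-ax_m-Y(\varphi^\theta)}\big].$$

We shall prove the three estimates

$$I(\theta/2)\le C(n^{-b_-}+\Delta_m),\qquad n^{-b_+}\le C(I(\theta)+\Delta_m),\qquad I(64)\le C\Delta_m.\tag{16}$$

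The first is Proposition 7 with $\ell=0$ and both parameters equal to $\theta/4$, since $Y(\varphi^\theta)\ge Y(\varphi^{\theta/4})$.

For the second, Proposition 3 and Lemma 6(ii) give

$$cn^{-b_+}\le\mathbb E[w_\theta-w_{2\theta}]\le\theta I(\theta)+\mathbb E\big[e^{\theta y_m}Y(\varphi^{2\theta})\big].$$

For $j\le m$ we have $\mathbb E[e^{\theta y_m}y_j]\le C\,\mathbb Ey_j$. Indeed, on $\{\tau_m>j\}$ we condition on $\mathcal F_j$ and use Lemma 1(iii). On $\{\tau_m\le j\}$ we have $y_m\le y_j$, and Lemma 1(iii) applies at time $j$. By Lemma 5(ii), the last expectation in the display is thus at most $C\Delta_m$.

For the third, write $x=x_m=F+s\xi_m$, with $F=F_{m-1}(m)$ and $s^2=x_{m-1}^+$. By (7) with $\ell=1$ and the monotonicity of $p$,

$$F_m(m+1)\le p_1x+F+\sum_tp_ty_{m-t}.$$

On $\{x\ge F^+\}$ it follows that

$$\mathbb E[y_{m+1}\,|\,\mathcal F_m]+\sum_tp_ty_{m-t}\ge\mathbb E\big[(2x+\sqrt x\,\xi_{m+1})^-\,|\,\mathcal F_m\big]\ge cxe^{-3x}.$$

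Therefore $\mathbb E[xe^{-3x};x\ge F^+]\le C\Delta_m$.

To treat $\{0<x<F\}$, condition on $\mathcal F_{m-1}$ and distinguish two cases.

- If $s^2\ge F/32$, the density of $x$ at $z>0$ is at most $e^{64z}$ times its density at $-z$. The contribution to $I(64)$ is then at most $\mathbb Ey_m$.
- If $0<s^2<F/32$, then $x\le F/2$ with conditional probability at most $e^{-4F}$, so the conditional contribution is at most $2Fe^{-4F}$. Moreover $F\le x\le F+1$ with conditional probability at least $c/(1+\sqrt F)$. Hence $Fe^{-4F}\le C\,\mathbb E[xe^{-3x};x\ge F\,|\,\mathcal F_{m-1}]$, which has already been estimated.

This proves (16).

By Hölder's inequality, $I(\theta)\le I(\theta/2)^{1-r}I(64)^r$, where $r\in(0,1)$ is an absolute constant. Either $\Delta_m\ge n^{-b_-}$, or (16) gives $n^{-b_+}\le Cn^{-b_-(1-r)}\Delta_m^r$. In both cases

$$\Delta_m\ge c\,n^{-b_--(b_+-b_-)/r}.$$

Choose $b_\pm$ close to $\beta$ and sum over $m$, using $2\alpha>1$. $\square$

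THEOREM 10. *Let $H<1/2$, $\lambda\ge0$ and $\delta>0$. For $h$ small enough,*

$$h^{\kappa+\delta}\le\mathbb EQ^-\le h^{\kappa-\delta}.$$

PROOF. For $\lambda=0$, this follows from Propositions 8 and 9. Write $\mathbb E^0$ for expectation in that case. The law of $(x_k)$ for $\lambda>0$ has density

$$\mathcal Z=\exp\Big(-\mu\sum_{j\le n}\zeta_j-\frac{\lambda^2}{2\nu^2}Q^+\Big)$$

with respect to the law for $\lambda=0$, where the $\zeta_j$ are those of the latter scheme.

Applying (5) to the constant sequence gives $-\mu\sum\zeta_j\le C+Cn^{1-2\alpha}\Xi$. By (3), each positive moment of $\mathcal Z$ is bounded for small $h$. All moments of $Q^-$ are bounded as well. Hölder's inequality then gives $\mathbb EQ^-\le C_p(\mathbb E^0Q^-)^{p/(p+1)}$ for every $p$, and hence the upper bound.

For the lower bound we may shorten the horizon, since this decreases $Q^-$. The Cauchy–Schwarz inequality and the exponential martingale give

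$$\mathbb E^0\mathcal Z^{-2p}\le\big(\mathbb E^0\exp((8p^2+2p)\lambda^2\nu^{-2}Q^+)\big)^{1/2}.$$

By Lemma 2, this is bounded on a short enough horizon that depends on $p$ but not on $h$. On that horizon, Hölder's inequality gives $\mathbb E^0Q^-\le C_p(\mathbb EQ^-)^{p/(p+1)}$. Take $p$ large. $\square$

**4. The weak error.** We return to $nh=T$ and $0<H\le1/2$, and set $\kappa=1$ when $H=1/2$.

4.1. *The regular case.* For real $z$, put $\langle z\rangle=1+|z|$ and

$$R(w)=-\tfrac12(z^2+iz)+(iz\rho\nu-\lambda)w+\tfrac12\nu^2w^2.$$

By [3], Theorem 7.1, the equation $\psi=K*R(\psi)$ has a unique continuous solution on $[0,T]$. It satisfies $\operatorname{Re}\psi\le0$, and

$$\mathbb Ee^{izX_T}=e^{\Phi},\qquad\Phi=v\int_0^TR(\psi(t))\,dt+\gamma\int_0^T\psi(t)\,dt.$$

PROPOSITION 11. *For every $p>1$, there is $C_p$ such that, for all real $z$,*

$$\big|\mathbb Ee^{iz\bar X_n}-\mathbb Ee^{izX_T}\big|\le C_p\langle z\rangle^{10/H}\big(h^\alpha+\|Q^-\|_p\big).$$

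PROOF. We first check that $|\psi|\le C\langle z\rangle^2$; see [2] for related bounds. We have $R(\psi)=-\frac12(z^2+iz)+A\psi$, with $\operatorname{Re}A\le0$. For $\alpha=1$ this proves the bound.

For $\alpha<1$, the function $R(\psi)$ is $\alpha$-Hölder, so $\psi$ is locally Hölder of order greater than $\alpha$ on $(0,T]$. Marchaud's formula therefore applies:

$$\Gamma(1-\alpha)R(\psi(t))=\frac{\psi(t)}{t^\alpha}+\alpha\int_0^t\frac{\psi(t)-\psi(s)}{(t-s)^{1+\alpha}}\,ds.$$

At a maximum point of $|\psi|$, multiply by $\overline{\psi(t)}$ and take real parts. This gives $|\psi(t)|\le\frac12\Gamma(1-\alpha)T^\alpha|z^2+iz|$.

It follows that $R(\psi)$ is bounded by $C\langle z\rangle^4$ and has $\alpha$-Hölder constant at most $C\langle z\rangle^6$. Define the approximate dual solution

$$r_m=R(\psi(T-t_m)),\qquad\Psi_j=h\sum_{j<m<n}K(t_m-t_j)r_m,$$

and put $\bar\Phi=vh\sum_{m<n}r_m+\gamma h\sum_{j<n}\Psi_j$. Comparing sums with integrals gives

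$$|\Psi_j-\psi(T-t_j)|+|\bar\Phi-\Phi|\le C\langle z\rangle^6h^\alpha,\qquad|R(\Psi_j)-r_j|\le C\langle z\rangle^{10}h^\alpha.$$

Each factor

$$\exp\Big(iz(\bar X_{j+1}-\bar X_j)+\Psi_j\big(-\lambda\bar V_j^+h+\nu\sqrt{\bar V_j^+h}\,\xi_{j+1}\big)-hR(\Psi_j)\bar V_j^+\Big)$$

has conditional mean one given $\mathcal F_j$. By (1), the product of these factors over $j<n$ equals $\exp(iz\bar X_n-\bar\Phi-\mathcal G)$, where the residual is

$$\mathcal G=h\sum_{m<n}r_m\bar V_m^-+h\sum_{m<n}\big(R(\Psi_m)-r_m\big)\bar V_m^+ .$$

In particular, $|\mathcal G|\le C\langle z\rangle^{10}(Q^-+h^\alpha Q^+)$.

Suppose that $\langle z\rangle^{10}\le h^{-H}$. Then $|\mathcal G|\le Ch^H\Xi+Ch^{1/2}Q^+$. By (3) and Lemma 2, any fixed moment of $e^{|\mathcal G|}$ is bounded for small $h$. The full product is thus integrable. So are the partial products, by the conditional Jensen inequality. Hence

$$\mathbb E\big[e^{iz\bar X_n}e^{-\mathcal G}\big]=e^{\bar\Phi}.$$

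Since $|e^\Phi|\le1$, the error is at most $\mathbb E[|\mathcal G|e^{|\mathcal G|}]+C|\bar\Phi-\Phi|$. Hölder's inequality gives the result.

If $\langle z\rangle^{10}>h^{-H}$, the error is at most $2\le2\langle z\rangle^{10/H}h$. $\square$

THEOREM 12. *Let Assumption* A1 *hold and let $\delta>0$.*

(i) *For every Schwartz function $f$, we have $|\mathbb Ef(X_T)-\mathbb Ef(\bar X_n)|\le C_{f,\delta}h^{\kappa-\delta}$. If $H=1/2$, the bound is $C_fh$.*

(ii) *If $H<1/2$, then for $h$ small enough*

$$h^{\kappa+\delta}\le\mathbb EX_T-\mathbb E\bar X_n\le h^{\kappa-\delta}.$$

PROOF. If $H=1/2$, the bound $\mathbb Ee^{O_m/4}\le3$ gives $\|Q^-\|_2\le Ch$. If $H<1/2$, we interpolate between Theorem 10 and the bounded moments of $Q^-$. For $p$ close to one, this gives $\|Q^-\|_p\le Ch^{\kappa-\delta}$. Since $\kappa\le\alpha$, (i) follows from Proposition 11 by Fourier inversion.

For (ii), let $\phi(t)=E_\alpha(-\lambda(T-t)^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function. This function is $\alpha$-Hölder and takes its values in $[\phi(0),1]\subset(0,1]$. It solves the linear dual equation

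$$\phi(t)+\lambda\int_t^TK(s-t)\phi(s)\,ds=1.$$

With $g(t)=v+\gamma\int_0^tK(s)\,ds$, we have $\mathbb EV+\lambda K*\mathbb EV=g$. Therefore $\int_0^T\mathbb EV_t\,dt=\int_0^T\phi g\,dt$. For the scheme,

$$\mathbb E\bar V_k^++\lambda h\sum_{j<k}K(t_k-t_j)\,\mathbb E\bar V_j^+=g(t_k)+\mathbb E\bar V_k^-+O(h^\alpha).$$

Multiply by $h\phi(t_k)$ and sum over $k$. Since $\mathbb E\bar X_n=-\frac12\mathbb EQ^+$, we find

$$\mathbb EX_T-\mathbb E\bar X_n=\frac h2\sum_{k<n}\phi(t_k)\,\mathbb E\bar V_k^-+O(h^\alpha).$$

Theorem 10 concludes the proof, because $\kappa\le\alpha^2<\alpha$. $\square$

4.2. *The irregular case.* Put

$$d_h=\sup_{|f|\le1}\big|\mathbb Ef(X_T)-\mathbb Ef(\bar X_n)\big|,$$

where the supremum is over measurable functions.

THEOREM 13. *Let Assumption* A1 *hold, with $|\rho|<1$, and let $\delta>0$. For $h$ small enough, $d_h\le h^{\kappa-\delta}$. If $H<1/2$, then also $d_h\ge h^{\kappa+\delta}$.*

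PROOF. Given $W$, the variable $\bar X_n$ is Gaussian with variance $(1-\rho^2)Q^+$. Given $(W,V)$, the variable $X_T$ is Gaussian with variance $(1-\rho^2)\int_0^TV_t\,dt$. By the negative moments in Lemma 2, both characteristic functions are $O(\langle z\rangle^{-A})$ for every $A$, uniformly in $h$.

Fix a small $\eta>0$. Use Proposition 11 for $|z|\le h^{-\eta}$, with $\|Q^-\|_p\le Ch^{\kappa-\eta}$, and use this decay for larger $|z|$. The two densities then differ uniformly by at most $C_\eta h^{\kappa-C\eta}$, where the constant in the exponent depends only on $H$.

Both laws give negligible mass to the complement of $[-h^{-\eta},h^{-\eta}]$, by Lemma 2. Integrating the difference of the densities proves the upper bound.

Truncating the identity function at $\pm h^{-\eta}$ likewise gives

$$|\mathbb EX_T-\mathbb E\bar X_n|\le h^{-\eta}d_h+O(h).$$

The lower bound now follows from Theorem 12(ii). $\square$

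REMARK 14. The upper bound in Theorem 13 covers puts and digital options on $e^{X_T}$. It also covers calls, by put–call parity, since $\mathbb Ee^{\bar X_n}=1$ and $\mathbb Ee^{X_T}=1$ ([3], Lemma 7.3). For $H<1/2$ the exponent $\kappa$ is exact, but we do not identify the factor $h^{o(1)}$, which may contain logarithms. For $H=1/2$ only upper bounds are asserted.
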